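\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\rO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rU}{\mathrm U}
\newcommand{\rSp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Bord}{\mathfrak{Bord}}
\newcommand{\BE}{\Bord_n^{\Ell_\ell}}
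\newcommand{\BD}{\Bord_n^{\Dir_\ell}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Bordism invariance beyond orientations]{Bordism invariance beyond orientations and the structure of the elliptic bordism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bordism category of Dirac type operators is a direct factor of Upmeier's elliptic bordism category. Hence every symmetric monoidal bordism invariant of Dirac type operators, and not only the orientation torsor, can be carried along arbitrary elliptic bordisms. We also lift the orientation functor to an invariant that is complete up to adding de~Rham operators. The complementary factor has a single isomorphism class in dimensions at most two, and can be infinitely generated in every higher dimension.
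\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Upmeier \cite[Th.~3.1]{Up} proved that a bordism of real first order elliptic operators identifies the orientations and Floer gradings at its two ends. He organizes the operators on closed $n$-manifolds having the symmetries of the $\ell$-dimensional Dirac operator into a Picard groupoid $\BE$. His theorem is a symmetric monoidal functor $\rO_\ell$ from $\BE$ to $\Gamma_\ell$-graded $\Gamma_{\ell+1}$-torsors, where $\Gamma_\ell=KO_\ell(\mathrm{pt})$. It is the analytic input for the work of Joyce--Upmeier \cite{JU} on moduli spaces. The target is small, however. On isomorphism classes and on automorphisms $\rO_\ell$ records only the index, and for $\ell\equiv5,6\bmod 8$ it records nothing. We ask what else an elliptic bordism preserves.

Our main result, Theorem~\ref{main}, gives a retraction of $\BE$ onto the bordism category $\BD$ of Dirac type operators, for all $n$ and $\ell$. The latter is a sum of ordinary bordism categories for explicit compact structure groups. So the orientation torsor may be replaced by \emph{any} symmetric monoidal functor on $\BD$. For example, two spin manifolds are spin bordant as soon as their Dirac operators are joined by an elliptic bordism. The retraction passes through a functor $\Sigma$ with values in virtual Dirac type operators. This functor refines $\rO_\ell$ and every other functor compatible with direct sums, and it becomes an equivalence once copies of the de~Rham operator may be added. The retraction and the equivalence hold already for Madsen--Tillmann spectra (Theorem~\ref{tech}), so they apply at all higher categorical levels.

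One might hope that $\BD\to\BE$ is itself an equivalence. We show that it is bijective on isomorphism classes for $n\leqslant2$, and that for every $n\geqslant3$ the torus $T^n$ carries operators that are not bordant to any Dirac type operator. We do not compute the complementary factor. In particular, for $n\geqslant3$ we do not know whether $\Sigma$ separates bordism classes before de~Rham operators are added.

The closest earlier work, besides \cite{Up,JU}, is that of Ebert \cite{Eb}. He introduced the Madsen--Tillmann spectrum of Dirac type symbols and constructed the index as a map from it to $K$-theory, but did not treat other operators. Our proof has two parts. The first deforms a linear elliptic symbol, after stabilization, into Clifford multiplication. The familiar reduction to Dirac operators in $K$-theory does not suffice, because only homotopies of \emph{linear} symbols give elliptic bordisms. We pass through the odd symbols studied by Savin--Sternin \cite{SaSt}, using Bott periodicity in a way related to Karoubi's treatment of real projective bundles \cite[Ch.~IV]{Ka}, and return to linear symbols by a variant of the linearization of Atiyah--Bott \cite{AtBo}. The second part undoes the stabilization by transfers along Grassmannians of Clifford submodules. It is a twisted version of the stable splittings of $B\rO(m)$, $B\rU(m)$, $B\rSp(m)$ due to Snaith \cite{Sn} and Mitchell--Priddy \cite{MiPr}. The inductive scheme goes back to Dold \cite{Do}; see Schwede \cite{Sc}.

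\section{The elliptic and Dirac bordism categories}

We work with Clifford symmetries, which treat all values of $\ell$ at once. Appendix~\ref{app} translates to the notation of \cite{Up}. Congruences `$\equiv$' are modulo $8$. Manifolds are Riemannian, with product metrics on collars.

\subsection{Adapted operators and symbols}

\begin{dfn}
An \emph{$\ell$-module} is a finite-dimensional Euclidean space $E$ with anticommuting self-adjoint involutions $\eps_0,\ldots,\eps_\ell$. Write $\fs(E)$ for the space of skew-adjoint endomorphisms that anticommute with all $\eps_i$. Let $V$ be a Euclidean space with unit sphere $S(V)$.
\begin{itemize}
\item An \emph{odd symbol} is a continuous map $\sigma\colon S(V)\to\fs(E)$ with invertible values such that $\sigma(-\xi)=-\sigma(\xi)$.
\item An \emph{elliptic symbol} is an odd symbol that extends to a linear map on $V$.
\item A \emph{Dirac symbol} is an elliptic symbol with $\sigma(\xi)^2=-|\xi|^2$.
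\end{itemize}
Thus a Dirac symbol is an orthogonal module over the Clifford algebra generated by $V$ and the $\eps_i$, and we often denote it by $E$ alone. It is \emph{faithful} if it contains every irreducible module. The same terms apply fiberwise to vector bundles.

An \emph{$\ell$-adapted operator} on a manifold $X$ is a formally self-adjoint first order elliptic differential operator $D$ on a bundle of $\ell$-modules that anticommutes with all $\eps_i$. Its symbol $\sigma(df)=[D,f]$ is an elliptic symbol on $V=T^*X$. If this is a Dirac symbol, $D$ is of \emph{Dirac type}.
\end{dfn}

The \emph{cylinder} of $D$ is the $(\ell+1)$-adapted operator on $E\oplus E\to X\times\R$ given by
\begin{equation}\label{cyl}
\Cyl(D)=\begin{pmatrix}D&\partial_t\\-\partial_t&-D\end{pmatrix},
\quad\text{with involutions}\quad
\begin{pmatrix}\eps_i&0\\0&-\eps_i\end{pmatrix},\quad
\eps_{\ell+1}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
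\end{equation}
The same formula defines the cylinder of an elliptic symbol.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item $\Cyl$ is an equivalence from Dirac symbols on $V$ with values in $\ell$-modules to Dirac symbols on $V\oplus\R$ with values in $(\ell+1)$-modules.
\item Every smooth elliptic symbol on a compact manifold belongs to an adapted operator, which may be prescribed near the boundary.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $e=\sigma(0,1)$. The self-adjoint involution $e\eps_{\ell+1}$ commutes with $\sigma(V)$ and $\eps_0,\ldots,\eps_\ell$, and anticommutes with $\eps_{\ell+1}$. Let $E$ be its $(+1)$-eigenspace. In the decomposition $E\oplus\eps_{\ell+1}E$ the symbol has the form \eqref{cyl}.

(b) Compose $\sigma$ with a metric connection preserving the $\eps_i$ and take the self-adjoint part. Two adapted operators with the same symbol differ by a self-adjoint endomorphism anticommuting with the $\eps_i$, which can be cut off.
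\end{proof}

\subsection{Bordism categories}\label{cats}

We recall \cite[\S2.3]{Up}. An object of $\BE$ is a closed $n$-manifold with an $\ell$-adapted operator. A morphism $(X_0,D_0)\to(X_1,D_1)$ is represented by a bordism $Y$ with an $(\ell+1)$-adapted operator that is identified with $\Cyl(D_i)$ on a collar of $X_i$. Two representatives are equivalent if they are joined, relative to the boundary, by an $(\ell+2)$-adapted operator on an $(n+2)$-manifold with corners that is cylindrical near the faces. Under disjoint union this is a Picard groupoid. Requiring all these operators to be of Dirac type defines $\BD$, and there is an evident symmetric monoidal functor
\[
I\colon\BD\longrightarrow\BE.
\]
Operators on $X$ whose symbols are joined by a path $\sigma_t$ of elliptic symbols are bordant, by Lemma~\ref{basic}(b) applied to $\Cyl(\sigma_t)$ on $X\times[0,1]$.

A Picard groupoid has a group $\pi_0$ of isomorphism classes, a group $\pi_1$ of automorphisms of the unit, and a homomorphism $q\colon\pi_0\to\pi_1$ taking $x$ to the symmetry of $x\otimes x$. We need two facts from the classification in \cite[\S3]{JoSt} and \cite[App.~A]{JU}. A symmetric monoidal functor is an equivalence if it is bijective on $\pi_0$ and $\pi_1$. Every pair of homomorphisms on $\pi_0$ and $\pi_1$ that commutes with $q$ is induced by a symmetric monoidal functor.

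Fix $r=\ell-n$. Let $\Omega_k^\Ell$ and $\Omega_k^\Dir$ be the bordism groups of closed $k$-manifolds with a $(k+r)$-adapted operator, respectively one of Dirac type. The groups $\pi_0$ and $\pi_1$ of the two categories are these groups for $k=n$ and $k=n+1$.

\subsection{Dirac symbols as tangential structures}\label{tang}

Let $d\geqslant0$ and $d+r\geqslant0$. Write $B_d^\Ell$ for the classifying space of triples $(V,E,\sigma)$, where $V$ is a Euclidean bundle of rank $d$, $E$ is a bundle of $(d+r)$-modules, and $\sigma$ is an elliptic symbol. It is the disjoint union, over isomorphism classes of modules $E$, of the homotopy quotients by $\rO(d)\times\Aut(E)$ of the spaces of elliptic symbols $\R^d\to\fs(E)$. Dirac symbols form a subspace $B_d^\Dir$. Let $MT\Ell_d$ and $MT\Dir_d$ be the Thom spectra of $-V$ over these spaces.

The classification of Clifford algebras \cite[Ch.~I]{LaMi} describes $B_d^\Dir$. If $r\not\equiv0,4$, there is one irreducible Dirac symbol on $\R^d$, and the \emph{type} of a Dirac symbol is its multiplicity $m$. If $r\equiv0,4$, there are two. They are distinguished by the sign with which the product of all generators acts, and a reflection of $\R^d$ exchanges them. The \emph{type} is then the pair of multiplicities $(p,q)$, ordered so that $p\geqslant q$. Hence
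\begin{gather*}
B_d^\Dir\simeq\coprod\nolimits_{\text{types}}BH(E),\\
H(E)=\bigl\{(g,u)\in\rO(d)\times\rO(E)\bigm|u\eps_i=\eps_iu,\ u\sigma(\xi)u^{-1}=\sigma(g\xi)\bigr\}
\end{gather*}
for $d\geqslant1$. The kernel $G$ of $H(E)\to\rO(d)$ is given in Table~\ref{tab}. For $E\ne0$ the preimage of $\SO(d)$ is $(\Spin(d)\times G)/\{\pm1\}$. This is all of $H(E)$ if $r\equiv0,4$ and $p>q$, and has index two otherwise.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$r\equiv$&$0$&$1,7$&$2,6$&$3,5$&$4$\\\hline
$G$&$\rO(p)\times\rO(q)$&$\rO(m)$&$\rU(m)$&$\rSp(m)$&$\rSp(p)\times\rSp(q)$\\\hline
\end{tabular}
\medskip
\caption{Automorphism groups of Dirac symbols.}\label{tab}
\end{table}

By Lemma~\ref{basic}, Dirac symbols form a stable tangential structure, and the choice of an operator with given symbol is immaterial. So $\BD$ is an ordinary bordism category. In particular it is a Picard groupoid whose invariant $q$ is multiplication by the framed circle $\eta$, as in \cite{JU}. The Pontryagin--Thom theorem gives
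\begin{equation}\label{PT}
\Omega_k^\Dir\cong\pi_{k-d}MT\Dir_d\cong\bigoplus\nolimits_{\text{types}}\Omega_k^{H(E)}\qquad(n\leqslant k\leqslant d-2).
\end{equation}
Indeed, in this range cycles and bordisms have dimension less than $d$. As $\rO/\rO(d)$ is $(d-1)$-connected, stable isomorphisms between bundles of rank $d$ over them deform to actual isomorphisms, relative to the boundary.

\subsection{Stabilization}

\begin{dfn}
Let $C$ be the regular representation of the Clifford algebra on $\eps_0,\ldots,\eps_{d+r}$. For $V$ of rank $d$ put $P(V)=\Lambda V\otimes C$, with involutions $(-1)^{\deg}\otimes\eps_i$ and Dirac symbol $(\xi\wedge{}-\iota_\xi)\otimes1$. This module is free of rank one, hence faithful. Adding $P(V)$ defines self-maps $S$ of $B_d^\Ell$, $B_d^\Dir$ and their Thom spectra. We write $[S^{-1}]$ for mapping telescopes.

For the bordism categories take $d=n+3$. On a manifold $X$ of dimension $k$, $n\leqslant k\leqslant d$, apply the inverse of $\Cyl$ to $P(T^*X\oplus\R^{d-k})$ a total of $d-k$ times. The result is a faithful Dirac symbol on $T^*X$. With the Levi-Civita connection it defines an operator $P_X$, a sum of copies of the de~Rham operator, and $P_{X\times\R}\cong\Cyl(P_X)$ canonically. Therefore
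\[
S(X,D)=(X,D\oplus P_X)
\]
defines symmetric monoidal endofunctors of $\BE$ and $\BD$, compatible with $I$ and with \eqref{PT}.

If $\mathfrak B$ is either category, let $\mathfrak B[S^{-1}]$ be the $2$-colimit along $S$. Its objects are triples $(X,D,j)$ with $j\geqslant0$, to be read as \emph{virtual operators} $D-jP_X$. The morphisms $(x,j)\to(y,k)$ form the set $\colim_m\Hom(S^{m-j}x,S^{m-k}y)$. This is a Picard groupoid with $\pi_i(\mathfrak B[S^{-1}])=\colim_S\pi_i\mathfrak B$.
\end{dfn}

\section{Main results}

\subsection{Statements of main results}

\begin{thm}\label{main}
For all $n,\ell\geqslant0$ there are symmetric monoidal functors
\[
\BE\xrightarrow{\ \Sigma\ }\BD[S^{-1}]\xrightarrow{\ R\ }\BD
\qquad\text{with}\qquad R\circ\Sigma\circ I\cong\id.
\]
Hence $\BE\simeq\BD\times\mathfrak X_n^\ell$ for a Picard groupoid $\mathfrak X_n^\ell$, and every symmetric monoidal functor $F$ on $\BD$ extends to $\BE$. In particular, an arbitrary elliptic bordism between Dirac type operators induces an isomorphism
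\[
F(X_0,D_0)\longrightarrow F(X_1,D_1),
\]
which depends only on its equivalence class and respects gluing and disjoint union. Furthermore:
\begin{enumerate}
\item \textup{(Completeness)} $\Sigma$ extends to an equivalence $\BE[S^{-1}]\to\BD[S^{-1}]$ inverse to $I$. Thus $\Sigma(X_0,D_0)\cong\Sigma(X_1,D_1)$ if and only if $D_0\oplus P_{X_0}^{\oplus m}$ and $D_1\oplus P_{X_1}^{\oplus m}$ are bordant for some $m$. Two bordisms with the same ends have the same image if and only if they become equivalent in this way.
\item \textup{(Universality)} Let $F$ be a symmetric monoidal functor from $\BE$ to a Picard groupoid, with a monoidal natural isomorphism
\begin{equation}\label{add}
F(X,D\oplus P_X)\cong F(X,D)\otimes F(X,P_X).
\end{equation}
Then $F\cong\widetilde F\circ\Sigma$, where $\widetilde F(X,D,j)=F(X,D)\otimes F(X,P_X)^{-j}$ involves only Dirac type operators. In particular, $\rO_\ell\cong\widetilde{\rO}_\ell\circ\Sigma$.
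\item \textup{(Sharpness)} If $n\leqslant2$, then $\pi_0\mathfrak X_n^\ell=0$. If $n\geqslant3$ and $\ell\equiv n$, then $\pi_0\mathfrak X_n^\ell$ is not finitely generated.
\end{enumerate}
\end{thm}

Part (c) is proved in \S\ref{sharp}. The rest follows from the next theorem, whose proof occupies \S\S\ref{bott}--\ref{transfer}.

\begin{thm}\label{tech}
For all $d\geqslant0$ and $r\geqslant-d$ the map of spectra $MT\Dir_d\to MT\Ell_d$ has a left homotopy inverse. More precisely:
\begin{enumerate}
\item \textup{(Deformation)} Let $(K,L)$ be a finite CW pair, $V\to K$ a Euclidean bundle, and $P$ a faithful Dirac symbol on $V$. Let $\sigma$ be an elliptic symbol on $V$ that is a Dirac symbol over $L$. For large $m$, the symbol $\sigma\oplus P^{\oplus m}$ is homotopic relative to $L$, through elliptic symbols, to a Dirac symbol.
\item \textup{(Cancellation)} The map $S\colon MT\Dir_d\to MT\Dir_d$ has a left homotopy inverse $\rho$.
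\end{enumerate}
\end{thm}

The first assertion follows from (a) and (b). Indeed, (a) for the pairs $(D^j,S^{j-1})$ says that $B_d^\Dir[S^{-1}]\to B_d^\Ell[S^{-1}]$ is a weak equivalence, so the Thom spectra are equivalent too. Since $\rho^{j+1}S\simeq\rho^j$, the maps $\rho^j$ on the stages of the telescope assemble to a map
\begin{equation}\label{rhoinf}
\rho_\infty\colon MT\Dir_d[S^{-1}]\longrightarrow MT\Dir_d
\end{equation}
that is the identity on the initial stage. The left inverse is the composite of $MT\Ell_d\to MT\Ell_d[S^{-1}]\simeq MT\Dir_d[S^{-1}]$ with $\rho_\infty$.

\begin{proof}[Proof of Theorem~\textup{\ref{main}}, except for \textup{(c)}]
We first show that $\colim_S\Omega_k^\Dir\to\colim_S\Omega_k^\Ell$ is bijective for $k=n,n+1$. Symbols are sections of smooth fiber bundles, so the symbols and homotopies in Theorem~\ref{tech}(a) can be taken smooth on manifolds. For a closed $k$-manifold $X$, that theorem makes $D\oplus P_X^{\oplus m}$ homotopic, hence bordant, to a Dirac type operator. This gives surjectivity. Next let $(Y,D_Y)$ be an elliptic bordism between Dirac type operators. Apply the theorem to $Y$ relative to a closed collar, and then use Lemma~\ref{basic}(b). We obtain a Dirac type operator on $Y$ that equals $D_Y\oplus P_Y^{\oplus m}$ near $\partial Y$. This gives injectivity.

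So $I$ induces an equivalence $\BD[S^{-1}]\to\BE[S^{-1}]$. Let $\Sigma$ be the canonical functor $\BE\to\BE[S^{-1}]$ followed by an inverse. This proves (a). Moreover, $\Sigma I$ is isomorphic to the canonical functor $\BD\to\BD[S^{-1}]$.

By \eqref{PT}, the map \eqref{rhoinf} for $d=n+3$ induces homomorphisms $\pi_i(\BD[S^{-1}])\to\pi_i\BD$ for $i=0,1$, left inverse to $\pi_i(\Sigma I)$. They commute with $\eta$, so by \S\ref{cats} they are induced by a symmetric monoidal functor $R'$. Then $R'\Sigma I$ is the identity on $\pi_0$ and $\pi_1$, hence an equivalence. Put $R=(R'\Sigma I)^{-1}R'$. If $\mathfrak X_n^\ell$ is the homotopy fiber of $R\Sigma$, the tensor product $\BD\times\mathfrak X_n^\ell\to\BE$ is bijective on $\pi_0$ and $\pi_1$, so it is an equivalence. A functor $F$ on $\BD$ is extended by $FR\Sigma$.

For (b), put $F_j(X,D)=F(X,D)\otimes F(X,P_X)^{-j}$. Then \eqref{add} gives monoidal isomorphisms $F_{j+1}S\cong F_j$. So the $F_j$ define a functor on $\BE[S^{-1}]$ that restricts to $F$ on $\BE$ and to $\widetilde F$ on $\BD[S^{-1}]$. Hence $F\cong\widetilde F\Sigma$. For $\rO_\ell$, the hypothesis \eqref{add} is the compatibility with direct sums in \cite[Th.~3.2(d)]{Up}.
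\end{proof}

\begin{rem}
Only the last sentence of this proof uses analysis from \cite{Up}. The argument in \cite[\S4.1]{Up} appeals to unique continuation, which is classical for Dirac type operators but is not available for arbitrary elliptic systems. The functor $\widetilde{\rO}_\ell\circ\Sigma$ is defined on all of $\BE$ from the Dirac type case alone. Its value at $(X,D)$ is identified with the orientation torsor of $D$ by parallel transport along a homotopy as in Theorem~\ref{tech}(a).
\end{rem}

\begin{rem}
Invertible extended topological field theories are classified by maps out of shifted Madsen--Tillmann spectra \cite{GMTW,SP}. In this language, Theorem~\ref{tech} says that every such theory for manifolds with a Dirac symbol extends to manifolds with an elliptic symbol.
\end{rem}

\subsection{Applications to gauge theory and pin bordism}

Each summand in \eqref{PT} is now a direct summand of the elliptic bordism group. We single out two cases.

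\begin{cor}\leavevmode
\begin{enumerate}
\item Let $\ell\equiv n$ and let $m$ be odd. Twisting the Dirac operator of a spin manifold by an oriented real vector bundle of rank $m$ defines a split injection
\[
\Omega_n^\Spin(B\SO(m))\longrightarrow\pi_0\BE.
\]
\item If $\ell\equiv n\mp1$, then $\Omega_n^{\Pin^\pm}$ is a direct summand of $\pi_0\BE$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) For the type $(m,0)$ we have $H(E)=(\Spin(d)\times\rO(m))/\{\pm1\}\cong\Spin(d)\times\SO(m)$, acting on the spinor module tensored with $\R^m$.

(b) For $r\equiv\mp1$ and multiplicity one, $H(E)$ is a double cover of $\rO(d)$ extending $\Spin(d)$. The reflection along $e_1$ lifts to the product of the $2d+r$ generators other than $\sigma(e_1)$. This product has square $\pm1$, so $H(E)=\Pin^\pm(d)$.
\end{proof}

The case $m=1$ of (a) is the statement about spin manifolds in the introduction. For $m=3$ the twisting bundle is the adjoint bundle of $\SO(3)$ gauge theory, so passing to elliptic bordism as in \cite[\S3.2]{Up} creates no new relations between pairs of a spin manifold and a principal $\SO(3)$-bundle. By (b) and \cite{KiTa}, the groups $\pi_0\Bord_2^{\Ell_3}$ and $\pi_0\Bord_4^{\Ell_3}$ have direct summands $\Z_8$ and $\Z_{16}$ respectively, although $\Gamma_3=0$.

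\section{Deformations of symbols and transfers}

\subsection{Background on Bott periodicity}\label{bott}

Let $E$ be an $\ell$-module with anticommuting complex structures $J_1,\ldots,J_k\in\fs(E)$, where $k\geqslant1$. For $i\leqslant k+1$ let $\cJ_i(E)$ be the space of complex structures in $\fs(E)$ that anticommute with $J_1,\ldots,J_{i-1}$. Let $\cP_k(E)$ be the space of paths $[0,\pi]\to\cJ_k(E)$ from $J_k$ to $-J_k$. The \emph{Bott map} is the embedding
\[
\beta\colon\cJ_{k+1}(E)\longrightarrow\cP_k(E),\qquad\beta(J)(\theta)=J_k\cos\theta+J\sin\theta.
\]
Let $P$ be a faithful orthogonal module for $\eps_0,\ldots,\eps_\ell,J_1,\ldots,J_{k+1}$. We stabilize the two sides by adding $J_{k+1}$ and $\beta(J_{k+1})$ on $P$.

\begin{thm}[Bott periodicity]\label{bottthm}
The map $\beta$ induces a weak homotopy equivalence
\[
\hocolim_m\cJ_{k+1}(E\oplus P^{\oplus m})\longrightarrow\hocolim_m\cP_k(E\oplus P^{\oplus m}).
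\]
\end{thm}

If $\cJ_{k+1}(E)\neq\emptyset$, this is the Clifford module form of the periodicity theorem; see Milnor \cite[\S24]{Mi}, Wood \cite{Wo}, and Karoubi \cite[Ch.~III, \S\S4--6]{Ka}. Karoubi uses involutions instead of complex structures. One passes to his convention by replacing each $J$ by $\eps_0J$, and $\eps_i$ by $\eps_0\eps_i$ for $i\geqslant1$.

If $\cJ_{k+1}(E)=\emptyset$, both sides are empty. Indeed, by \cite[\S5]{ABS} there are three ways in which a module can fail to extend, and each persists when $P$ is added. In the first, $E$ has two unequal multiplicities, which are exchanged when $J_k$ is replaced by $-J_k$. In the other two, $E$ has an odd multiplicity $a$, and $\cJ_k(E)$ is either $\rO(a)$ or the space of orthogonal complex structures on $\R^{2a}$. Negation then reverses the determinant or the orientation. In no case is there a path from $J_k$ to $-J_k$.

\subsection{Proof of Theorem \ref{tech}(a)}

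We first find a homotopy through odd symbols, and then make it linear.

\begin{prop}\label{odd}
In the situation of Theorem~\textup{\ref{tech}(a)}, for large $m$ the symbol $\sigma\oplus P^{\oplus m}$ is homotopic relative to $L$, through odd symbols, to a Dirac symbol.
\end{prop}

\begin{proof}
We prove this for all odd symbols $\sigma$ that are Dirac over $L$. By induction over cells and homotopy extension, we may assume that $K$ is a disk, $L=\partial K$, and $V=\R^v$ with $v\geqslant1$. The homotopy $\sigma(-\sigma^2)^{-t/2}$ arranges that $\sigma^2=-1$.

Call $\sigma$ \emph{$k$-linear} if at every point of $K$ it has the form
\[
\sigma(x_1,\ldots,x_k,y)=x_1J_1+\cdots+x_kJ_k+|y|\,s(y/|y|)
\]
with anticommuting complex structures $J_i$ and an odd map $s\colon S^{v-k-1}\to\cJ_{k+1}(E)$. Our symbol is $0$-linear, and $(v-1)$-linear symbols are Dirac symbols. So suppose that $\sigma$ is $(k-1)$-linear, where $1\leqslant k\leqslant v-1$, with associated map $s\colon S^{v-k}\to\cJ_k(E)$. Put $J_k=s(1,0)$. A bundle of Clifford modules over a disk is trivial, so we may take $E$ and $J_1,\ldots,J_k$ to be constant over $K$. Then $s$ is the same thing as a map
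\[
\gamma\colon K\times S^{v-k-1}\longrightarrow\cP_k(E),\qquad\gamma(y)(\theta)=s(\cos\theta,y\sin\theta),
\]
satisfying $\gamma(-y)(\theta)=-\gamma(y)(\pi-\theta)$. This is equivariance for an involution of $\cP_k(E)$ that sends $\beta(J)$ to $\beta(-J)$. The symbol is $k$-linear exactly where $\gamma$ takes values in the image of $\beta$, as it does over $L$.

Now $(K,L)\times S^{v-k-1}$ is a finite free $\Z_2$-CW pair. Proceed by induction over its pairs of cells. Adding $P$ adds to $\gamma$ the path $\beta(\sigma_P(0,y))$. Over one cell of a pair we can trivialize $P$ so that $J_1,\ldots,J_k$ and $\sigma_P(0,y)$ are constant. After adding enough copies of $P$, Theorem~\ref{bottthm} then deforms $\gamma$ on this cell into the image of $\beta$, relative to the boundary. Equivariance defines the deformation on the other cell, and we extend it equivariantly to the whole space. After finitely many steps the symbol is $k$-linear.
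\end{proof}

\begin{prop}\label{lin}
Let $\sigma_0,\sigma_1$ be elliptic symbols over $K$ that are homotopic relative to $L$ through odd symbols. Then there is a Dirac symbol $Q'$ such that $\sigma_0\oplus Q'$ and $\sigma_1\oplus Q'$ are homotopic relative to $L$ through elliptic symbols.
\end{prop}

\begin{proof}
Put $N=(L\times[0,1])\cup(K\times\{0,1\})$. Write the homotopy as $h=a+u$ with $a=(1-t)\sigma_0+t\sigma_1$. Then $u$ is odd and vanishes over $N$. By the Stone--Weierstrass theorem and a partition of unity, $u$ is a uniform limit of $\fs(E)$-valued odd polynomials in $\xi$ that vanish near $N$. Invertibility is an open condition, and on $S(V)$ we may multiply terms by powers of $|\xi|^2$. So we may assume:
\begin{equation}\label{form}
\parbox{0.82\textwidth}{$h=a+u$ is invertible on $S(V)$, where $a$ is linear in $\xi$, and $u$ is a homogeneous polynomial of degree $2k+1$ that vanishes near $N$.}
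\end{equation}

Suppose $k\geqslant1$. We lower the degree by two. Give $Q=V\otimes\Lambda V\otimes E$ the involutions $-1\otimes(-1)^{\deg}\otimes\eps_i$ and the Dirac symbol $c(\xi)=1\otimes(\xi\wedge{}-\iota_\xi)\otimes1$. Choose a function $\chi$ on $K\times[0,1]$ that vanishes near $N$ and satisfies $\chi u=u$. Define $f(\xi),g(\xi)\colon E\to Q$ by
\[
f(\xi)\psi=\frac\chi4\,\xi\otimes1\otimes\psi,\qquad
g(\xi)\psi=\frac1{2k(2k+1)}\sum_{i,j}e_i\otimes e_j\otimes\frac{\partial^2u}{\partial\xi_i\partial\xi_j}(\xi)\psi.
\]
The sum does not depend on the orthonormal frame $(e_i)$ of $V$. Both maps anticommute with the involutions, since $f$ takes values in exterior degree $0$, while $g$ takes values in exterior degree $1$ and has coefficients in $\fs(E)$. Hence
\[
h'=\begin{pmatrix}a&-(f+g)^*&-(f-g)^*\\f+g&c&0\\f-g&0&-c\end{pmatrix}
\]
takes values in $\fs(E\oplus Q\oplus Q)$. Euler's identity gives $(cf)^*g=u/4$. As $c$ and $u$ are skew-adjoint, $f^*cg=g^*cf=-u/4$. On $S(V)$ we have $c^{-1}=-c$, so the Schur complement of the block $c\oplus(-c)$ is
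\[
a-(f+g)^*c(f+g)+(f-g)^*c(f-g)=a-2(f^*cg+g^*cf)=a+u.
\]
Thus $h'$ is invertible on $S(V)$. The terms containing $g$ have degree $2k-1$ and vanish near $N$, and all other terms are linear. So $h'$ satisfies \eqref{form} with $k-1$ in place of $k$, and $h'=h\oplus c\oplus(-c)$ near $N$. After $k$ such steps the homotopy is linear in $\xi$.
\end{proof}

Since $K$ is compact and $P$ is faithful, finitely many local module surjections and a partition of unity give a surjection $P^{\oplus m'}\to Q'$. Its kernel $Q''$ is a Dirac symbol with $Q'\oplus Q''\cong P^{\oplus m'}$. Apply Proposition~\ref{lin} to the homotopy of Proposition~\ref{odd} and add $Q''$. This proves Theorem~\ref{tech}(a).\qed

\subsection{Proof of Theorem \ref{tech}(b)}\label{transfer}

We recall the Becker--Gottlieb transfer \cite{BeGo}, \cite[Ch.~IV]{LMS}. Let $H$ be a compact Lie group and $M$ a closed $H$-manifold, whose components may have different dimensions. Embed $M$ in a representation $W$, with normal bundle $\nu$. The collapse map and the zero section of $TM$ give an $H$-map
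\begin{equation}\label{BG}
S^W\longrightarrow M^\nu\longrightarrow M^{\nu\oplus TM}=S^W\wedge M_+.
\end{equation}
Let $\mathcal M\to B$ be a bundle with fiber $M$ and structure group $H$, and let $V\to B$ be a vector bundle. Applying \eqref{BG} fiberwise and twisting by $-W-V$ defines $\tau_{\mathcal M}\colon B^{-V}\to\mathcal M^{-V}$. Up to homotopy this map is independent of the embedding, natural for pullbacks, and additive for disjoint unions, and it is the identity if $M$ is a point. The transfer of $\mathcal M\times_B\mathcal M'$ is $\tau_{\mathcal M}$ followed by the transfer of the pullback of $\mathcal M'$ to $\mathcal M$, as one sees from a product embedding.

For a vector bundle $N\to B$, let $\kappa(N)$ be the self-map of $B^{-V}\simeq B^{N-N-V}$ induced by $-1$ on the first copy of $N$. It is natural for pullbacks, and $\kappa(N)^2\simeq\id$. The following localization formula is of the kind proved by Brumfiel--Madsen \cite{BrMa}.

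\begin{lem}\label{loc}
Let $w$ be an invariant vector field on $M$ whose zero set is a submanifold $i\colon M_0\to M$. Suppose that $TM|_{M_0}=TM_0\oplus N_+\oplus N_-$, where the linearization of $w$ acts by $\pm1$ on $N_\pm$. Then $\tau_{\mathcal M}\simeq i\circ\kappa(N_-)\circ\tau_{\mathcal M_0}$.
\end{lem}

\begin{proof}
In $M^{\nu\oplus TM}$ collapse all tangent vectors of length at least one. The second map in \eqref{BG} is homotopic to $(x,y)\mapsto(x,y,\lambda w(x))$. For large $\lambda$ this is constant outside a small tubular neighborhood of $M_0$. In that neighborhood write $x=(x_0,z)$ with $z=(z_+,z_-)\in N_+\oplus N_-$, and identify $\nu$ and $TM$ with pullbacks from $M_0$. Then $w(x)=(0,z_+,-z_-)+O(|z|^2)$. Remove the error term by a linear homotopy, and move the base point $x$ of the image radially to $x_0$. The resulting map is the collapse onto $M_0^{\nu\oplus N_+\oplus N_-}$, followed by the zero section of $TM_0$, the map $-1$ on $N_-$, and $i$. The normal bundle of $M_0$ in $W$ is $\nu\oplus N_+\oplus N_-$, and all the homotopies are equivariant, so the formula follows.
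\end{proof}

Let $B_j\subset B_d^\Dir$ be the part where $E$ has real rank $j$, and put $\mathbf M_j=B_j^{-V}$. Then $MT\Dir_d=\bigvee_j\mathbf M_j$. Abbreviate $P=P(V)$. For a Dirac symbol $E$, let $\Gr_j(E)$ be the space of Clifford submodules $E'\subset E$ of real dimension $j$. It is a finite disjoint union of products of Grassmannians, and $H(E)$ acts on it. Its tangent space at $E'$ is $\Hom(E',E/E')$, where $\Hom$ now denotes Clifford module homomorphisms. We use the same notation for the associated bundles, and define two families of maps.
\begin{itemize}
\item $T_j\colon MT\Dir_d\to\mathbf M_j$ is the transfer of $\Gr_j(E)\to B_d^\Dir$, followed by the map classifying $(V,E')$.
\item $U_b\colon\mathbf M_a\to\mathbf M_{a+b}$ is the transfer of $\Gr_b(P)\to B_a$, followed by $\kappa(\Hom(E,P/P'))$ and then by the map classifying $(V,E\oplus P')$. Here $P'\subset P$ is the tautological submodule.
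\end{itemize}
Note that $T_j$ is the identity on $\mathbf M_j$. Also $U_0=\kappa(\Hom(E,P))$, so $U_0^2\simeq\id$.

\begin{prop}\label{coset}
$T_j\circ S\simeq\sum_{a+b=j}U_b\circ T_a$.
\end{prop}

\begin{proof}
By naturality, $T_jS$ is the transfer of $\Gr_j(E\oplus P)\to B_d^\Dir$ followed by the map classifying the tautological submodule. Let $\pi$ be the projection of $E\oplus P$ onto $E$. The module automorphisms $e^{t\pi}$ define an $H(E)$-invariant flow on $\Gr_j(E\oplus P)$. Its vector field vanishes exactly at the submodules preserved by $\pi$, which are those of the form $E'\oplus P'$. So the zero set is
\[
\coprod\nolimits_{a+b=j}\Gr_a(E)\times\Gr_b(P).
\]
On the tangent space $\Hom(E'\oplus P',E/E'\oplus P/P')$ the linearization is $\varphi\mapsto\pi\varphi-\varphi\pi$. It vanishes on the tangent space of the zero set, is $+1$ on $\Hom(P',E/E')$, and is $-1$ on $N_-=\Hom(E',P/P')$.

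Apply Lemma~\ref{loc}, and in the summand indexed by $(a,b)$ take the transfer along $\Gr_a(E)$ first. The remaining data are $\Gr_b(P)$, $N_-$ and $E'\oplus P'$. They do not involve $E/E'$, so they are pulled back along the map $\Gr_a(E)\to B_a$ classifying $(V,E')$. By naturality this summand is $U_bT_a$.
\end{proof}

The system in Proposition~\ref{coset} is triangular with invertible diagonal. Define $\rho_j\colon MT\Dir_d\to\mathbf M_j$ recursively by
\[
\rho_j=U_0\circ\Bigl(T_j-\sum\nolimits_{a<j}U_{j-a}\circ\rho_a\Bigr).
\]
If $\rho_aS\simeq T_a$ for all $a<j$, then $\rho_jS\simeq U_0U_0T_j\simeq T_j$. So this holds for all $j$. Let $e$ be the real rank of $P$, so that $S$ maps $\mathbf M_j$ to $\mathbf M_{j+e}$. Define $\rho$ to be $\rho_j$ on $\mathbf M_{j+e}$, and zero on $\mathbf M_0,\ldots,\mathbf M_{e-1}$. On $\mathbf M_j$ we get $\rho S\simeq T_j=\id$. This proves Theorem~\ref{tech}(b).\qed

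\subsection{Proof of Theorem \ref{main}(c)}\label{sharp}

The group $\pi_0\mathfrak X_n^\ell$ is isomorphic to the cokernel of $\Omega_n^\Dir\to\Omega_n^\Ell$.

\subsubsection*{The case $n\leqslant2$}

We show that for a fixed module $E$ the Dirac symbols on $\R^n$ are a deformation retract of the elliptic symbols. Every elliptic symbol on a closed $n$-manifold can then be deformed, cell by cell, to a Dirac symbol, so the cokernel vanishes. There is nothing to prove for $n=0$, and polar decomposition settles $n=1$.

For $n=2$ write $\sigma(\xi)=a(\xi_1+\xi_2M)$. The conditions for an elliptic symbol are that $a\in\fs(E)$ is invertible, $M$ commutes with the $\eps_i$ and has no real eigenvalue, and $M^*a=aM$. We use three deformations, each of which fixes Dirac symbols.

First let $\phi$ be the function equal to $i$ on the upper half-plane and $-i$ on the lower. Then $\phi(M)$ is a real polynomial in $M$, depends continuously on $M$, and has square $-1$. The path $(1-t)M+t\phi(M)$ preserves all the conditions, so we may assume $M^2=-1$. Next write $M=Ue^Y$ with $U$ orthogonal and $Y$ self-adjoint. Uniqueness of this decomposition, applied to $M=-M^{-1}$, gives $U^2=-1$ and $UY=-YU$. Replacing $\sigma$ by $e^{-tY/2}\sigma e^{-tY/2}$ replaces $M$ by $Ue^{(1-t)Y}$, so we may assume $M=U$. Now $a$ anticommutes with $M$, and the path $a(-a^2)^{-t/2}$ arranges $a^2=-1$. Then $a$ and $aM$ are anticommuting complex structures.\qed

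\subsubsection*{The case $n\geqslant3$ and $\ell\equiv n$}

We use the Rarita--Schwinger symbol; compare \cite{HoSe}. Let $(\Delta,c)$ be an irreducible Dirac symbol on $V=\R^n$. The other irreducible symbol $\Delta'$ is obtained by negating $c$ and all $\eps_i$, because the number $n+\ell+1$ of generators is odd. The map
\[
\iota\colon\Delta'\longrightarrow\Delta\otimes V,\qquad\iota(\psi)=n^{-1/2}\sum\nolimits_ic(e_i)\psi\otimes e_i
\]
is an isometric embedding of $\ell$-modules. For $|\xi|=1$ split $J=c(\xi)\otimes1$ into its diagonal part $J'$ and off-diagonal part $J''$ with respect to $\iota(\Delta')\oplus\iota(\Delta')^\perp$. Since $\sum_ic(e_i)c(\xi)c(e_i)=(n-2)c(\xi)$, we have
\[
J'=-\tfrac{n-2}n\,c(\xi)\oplus\varrho(\xi),
\]
which defines $\varrho$. The first block is invertible because $n\geqslant3$. If $\varrho(\xi)x=0$, then $Jx=\iota\psi$ for some $\psi$. So $J\iota\psi=-x$ is orthogonal to $\iota(\Delta')$, which forces $\psi=0$ and $x=0$. Thus $\varrho$ is elliptic. The off-diagonal part of $J^2=-1$ says that $J'$ and $J''$ anticommute, so $(J'+tJ'')^2=(J')^2+t^2(J'')^2$ is negative definite. Therefore
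\begin{equation}\label{RS}
\varrho\oplus\Delta'\simeq\Delta^{\oplus n}\quad\text{through elliptic symbols.}
\end{equation}

The symbol $P$ of $P_{\R^n}$ contains $\Delta$ and $\Delta'$ with the same multiplicity $\mu$. By Theorem~\ref{tech}(a) over a point, $\varrho\oplus P^{\oplus k}$ is homotopic to a Dirac symbol for large $k$. By the same theorem for $([0,1],\{0,1\})$, Dirac symbols joined by a path of elliptic symbols have equal multiplicities. So \eqref{RS} shows that this Dirac symbol has type $(n+k\mu,k\mu-1)$.

Let $W=L_1\oplus\cdots\oplus L_n$ be the sum of the M\"obius bundles of the factors of the flat torus $T^n$. Then $w_n(W)\neq0$. For odd $j\geqslant1$ let $D_j$ be an operator on $T^n$ with symbol $\varrho^{\oplus j}\oplus(\Delta\otimes W)$. For large $k$, the operator $S^kD_j$ is homotopic to a Dirac type operator on
\[
\Delta\otimes(W\oplus\R^{jn+k\mu})\ \oplus\ \Delta'\otimes\R^{k\mu-j}.
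\]
Its type is $(p,q)=(jn+n+k\mu,k\mu-j)$. Take $k$ even, so that $q$ is odd. Then $\R^p\otimes\det\R^q$ is a representation of $H(E)=(\Spin(d)\times\rO(p)\times\rO(q))/\{\pm1\}$. The Stiefel--Whitney number $w_n$ of the associated bundle is a homomorphism $\Omega_n^{H(E)}\to\Z_2$, and on our operator it equals $w_n(W)[T^n]=1$. This holds for all large even $k$, so $\Sigma(T^n,D_j)$ is nonzero in $\colim_S\Omega_n^\Dir$.

By \eqref{PT}, this colimit is a direct sum over \emph{virtual types} $(p-k\mu,q-k\mu)\in\Z^2$. The class $\Sigma(T^n,D_j)$ lies in the summand $(jn+n,-j)$, whereas the image of $\Omega_n^\Dir$ lies in the summands with nonnegative entries. So the cokernel maps to the sum of the summands with negative second entry, and its image meets infinitely many of them nontrivially. It is therefore not finitely generated.\qed

\appendix

\section{Comparison of conventions}\label{app}

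For $\ell=0$, an adapted operator in our sense amounts to a real elliptic operator between the two eigenbundles of $\eps_0$. For $\ell\geqslant1$, the elements $\eps_i\eps_\ell$ with $1\leqslant i<\ell$ make $E^0=\ker(\eps_0-1)$ a bundle of $C\ell_{\ell-1}$-modules. The operator $D\eps_\ell|_{E^0}$ is skew-adjoint, anticommutes with these generators, and determines $(E,D)$. This is the setting of Atiyah--Singer \cite{AtSi}. Passing to the multiplicity bundles of the irreducible modules gives, for $\ell\equiv0,\ldots,7$, operators that are respectively real, real skew-adjoint, complex skew-symmetric, quaternionic self-adjoint, quaternionic, quaternionic skew-adjoint, complex symmetric, and real self-adjoint. These are the $\ell$-adapted operators of \cite[Def.~2.1]{Up}, after multiplication by $i$ when $\ell\equiv5$.

To compare cylinders, call a translation invariant $(\ell+1)$-adapted operator $A=e\,\partial_t+A_0$ on $X\times\R$ a \emph{product} if $A^*A=-\partial_t^2+A_0^*A_0$. This means that $e$ is orthogonal and $e^*A_0$ is self-adjoint. The correspondence above preserves products. In both conventions, $\Cyl$ is an equivalence from $\ell$-adapted operators on $X$ to products. For \eqref{cyl} this follows from the proof of Lemma~\ref{basic}(a). In \cite[Def.~2.5]{Up}, the coefficient $e$ amounts to an orthogonal splitting for $\ell\equiv0,4$, a real structure for $\ell\equiv1$, a reduction from quaternionic to complex scalars for $\ell\equiv2$, an identification of source and target for $\ell\equiv3,7$, a quaternionic structure for $\ell\equiv5$, and a complex structure for $\ell\equiv6$. In each case this structure recovers the bundles on $X$, and $A_0$ recovers the operator.

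We may therefore fix the correspondence for $(\ell+2)$-adapted operators and use these equivalences to transport it to degrees $\ell+1$ and $\ell$. It then commutes with cylinders and direct sums, and identifies the category of \S\ref{cats} with that of \cite{Up}.

\end{document}
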